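\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\begin{center}
{\Large Spectral synthesis for the differentiation operator\\[3pt]
in quasianalytic classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that all closed differentiation-invariant subspaces of a
Braun--Meise--Taylor class on an interval are spanned by exponential
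polynomials if and only if the class is quasianalytic. This covers the real
analytic functions, bounded intervals and vector-valued functions. We deduce
that synthesis holds for the holomorphic germs on a plane continuum exactly
when the continuum is a segment or a point, and we obtain a local
Brown--Schreiber--Taylor theorem in balls of arbitrary radius.
\end{abstract}

\section{Introduction}

Let $(a;b)\subset\R$ be an open interval, bounded or not. A {\it weight} is a
continuous non-decreasing function $\omega:[0;\infty)\to[0;\infty)$ such that
$\omega=0$ on $[0;1]$, the function $\omega(e^s)$ is convex, and, with some
$L\ge1$,
\begin{equation}
\omega(2t)\le L\omega(t)+L,\qquad \omega(t)=O(t),\qquad
\log t=o(\omega(t))\quad(t\to\infty).
\label{weight}
\end{equation}
For $\delta>0$, a segment $K\subset(a;b)$ and $f\in C^\infty(a;b)$ put
$$
M_k(\delta)=\sup_{t\ge1}t^ke^{-\delta\omega(t)},\qquad
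\|f\|_{K,\delta}=\sup_{k\ge0}\ \max_{t\in K}\frac{|f^{(k)}(t)|}{M_k(\delta)}.
$$
Following \cite{BMT}, the {\it Beurling class} is the Fr\'echet space of all $f$
for which all these seminorms are finite. In this case we assume, as usual, that
$\omega(t)=o(t)$. The {\it Roumieu class} consists of all $f$ such that for each
$K$ one has $\|f\|_{K,\delta}<\infty$ with some $\delta$. Its topology is
inductive in $\delta$ and then projective in $K$. We write $\cE(a;b)$ for either
space. It is {\it quasianalytic}, that is, its elements are determined by their
derivatives at one point, exactly when
\begin{equation}
\int_1^\infty\frac{\omega(t)}{t^2}\,dt=\infty .
\label{qa}
\end{equation}
Otherwise it contains non-zero functions with compact support. The Roumieu class
with $\omega(t)=\max\{t-1,0\}$ is the space $\mathcal A(a;b)$ of real analytic
functions, and every class $\cE(a;b)$ contains $\mathcal A(a;b)$. Further
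quasianalytic examples come from $\omega(t)\sim t/\log^st$, $0<s\le1$. The
Denjoy--Carleman classes that arise from weights are described in \cite{BMM}; we
do not treat the others.

We also allow vector-valued functions, and set
$$
\cE=\cE(a_1;b_1)\times\dots\times\cE(a_n;b_n),
$$
all factors having the same weight and type. A {\it $D$-invariant subspace} is a
closed subspace $W\subset\cE$ which $D=d/dt$ maps into itself. Let $\Exp W$ be
the set of root vectors of $D$ in $W$. These are the functions
$p(t)e^{-i\lambda t}\in W$, where $p$ is a $\C^n$-valued polynomial. The subspace
$W$ {\it admits spectral synthesis} if
\begin{equation}
W=\overline{\operatorname{span}}\,\Exp W .
\label{synth}
\end{equation}

L.~Schwartz \cite{Schw} established (\ref{synth}) for the translation-invariant
subspaces of $C^\infty(\R)$ and for the $D$-invariant subspaces of the space of
entire functions. General localization theorems for algebras of entire
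functions, which correspond to problems on the whole line or plane, are due to
J.~Kelleher and B.A.~Taylor \cite{KT}. The local problem has been studied in two
directions, and in both of them synthesis can fail.

For $C^\infty(a;b)$, A.~Aleman and B.~Korenblum \cite{AK} observed that the
functions vanishing to infinite order on a subinterval form a $D$-invariant
subspace without exponentials. They asked whether every subspace on which $D$ has
discrete spectrum is spanned by its exponentials together with such a residual
part. A.~Aleman, A.~Baranov and Yu.~Belov \cite{ABB} and, by means of submodules
of entire functions, N.F.~Abuzyarova \cite{Ab1} proved this below a critical
density of the spectrum. At the critical density there are counterexamples
\cite{ABB}, and the spectra which force this weak synthesis were characterized by
Baranov and Belov \cite{BB}. Weak synthesis was carried over to non-quasianalytic
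classes in \cite{Ab2}, and residual subspaces have recently been described in
other settings \cite{AB}, \cite{Av}.

For functions holomorphic in a convex domain, I.F.~Krasichkov-Ternovskii
\cite{K1}, \cite{K2} proved synthesis for one convolution equation, and for all
$D$-invariant subspaces if the domain is unbounded. He showed that in a bounded
domain it may fail for a system of equations. The vector-valued case is the
subject of \cite{K3}. So the absence of flat functions does not by itself imply
synthesis.

This raises the question of which classes of functions on an interval obey
Schwartz's theorem in its original form. Our main result (Theorem \ref{main})
answers it for all the classes defined above.

\smallskip
{\it Every $D$-invariant subspace of $\cE$ admits spectral synthesis if and only
if the class is quasianalytic.}
\smallskip

No assumption is made on the spectrum, on the intervals, or on the functionals
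defining the subspace. In particular, a real analytic solution of an arbitrary
system of homogeneous convolution equations on an interval, with any finite number
of unknown functions, can be approximated by exponential polynomial solutions in
the real analytic topology. For one scalar equation this follows from \cite{K2}.
For general subspaces on a bounded interval the result is, as far as we know, new
even in $\mathcal A(a;b)$. The nearest earlier appearance of quasianalyticity
that we know of is in the local uniqueness theorems of V.V.~Volchkov \cite{V1};
see also \cite{V2}.

We draw three consequences. Synthesis persists for $D^2$ and fails for $D^m$,
$m\ge3$ (Theorem \ref{powers}). For the holomorphic germs on a continuum
$K\subset\C$ it holds exactly when $K$ is a segment or a point
(Theorem \ref{germs}). Finally, the theorem of L.~Brown, B.~Schreiber and
B.A.~Taylor \cite{BST} on motion-invariant subspaces of $C^\infty(\R^m)$ is valid
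for quasianalytic functions in every ball (Theorem \ref{ball}).

The proof has to overcome two difficulties. First, on a bounded interval two
convolution operators cannot always be composed. Consider the equations
$f(t+\ell_j)=f(t)$, $j=1,2$, on $(0;1)$, with incommensurable
$\ell_1,\ell_2\in(2/3;1)$. Their exponential polynomial solutions are constant,
yet every function supported in $(1/3;2/3)$ is a solution. Second, the
Fourier--Laplace transforms of quasianalytic functionals need not be of
Cartwright class or of completely regular growth, so the Beurling--Malliavin
theory used in the smooth case is not available. As in \cite{Ab1}, we work in the
dual scheme of L.~Ehrenpreis \cite{Ehr} and Krasichkov-Ternovskii \cite{K1}. The
new ingredient is a uniqueness theorem, Lemma \ref{key}. Its proof divides by an
irregularly growing function only along a sequence of circles on which that
function attains its type.

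Section 2 sets up the duality. In Section 3 we prove that, under (\ref{qa}), all
closed submodules of the dual module are localizable. Section 4 contains the
results on invariant subspaces.

\section{Dual scheme}

Throughout, $z=x+iy$, $\omega(z)=\omega(|z|)$, $dA$ is the area measure, and $C$
denotes constants which may change from line to line. For a segment $K$ and an
entire function $\varphi$ put
$$
h_K(y)=\max_{t\in K}ty,\qquad
|\varphi|_{K,\delta}=\sup_{z\in\C}|\varphi(z)|e^{-h_K(y)-\delta\omega(z)} .
$$
In the Beurling case, $\cP(a;b)$ is the inductive limit of the Banach spaces
$\{\varphi:|\varphi|_{K,\delta}<\infty\}$ over all $K\subset(a;b)$ and
$\delta>0$. In the Roumieu case, it is the inductive limit of the Fr\'echet
spaces $\{\varphi:|\varphi|_{K,\delta}<\infty\text{ for all }\delta>0\}$ over all
$K\subset(a;b)$. We call these spaces the {\it steps} of $\cP(a;b)$.

We use the Paley--Wiener theorem for these classes: {\it the transform
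$\cF(S)(z)=S(e^{-itz})$ is a topological isomorphism of the strong dual of
$\cE(a;b)$ onto $\cP(a;b)$.} For quasianalytic weights see \cite[\S3]{HM}, and
also \cite{BM}. Thus the dual of $\cE$ is identified with
$$
\cP=\cP(a_1;b_1)\times\dots\times\cP(a_n;b_n),
$$
and we write $\langle\varphi,f\rangle=S(f)$ when $\varphi=\cF(S)$. With the
notation $u\cdot v=\sum u_jv_j$, we have
\begin{equation}
\langle\varphi,Df\rangle=-i\langle z\varphi,f\rangle,\qquad
\langle\varphi,t^ke^{-i\lambda t}v\rangle=i^k\varphi^{(k)}(\lambda)\cdot v,
\quad v\in\C^n .
\label{pair}
\end{equation}
Every $\varphi\in\cP$ is of exponential type, and
\begin{equation}
\log^+|\varphi(x)|=o(|x|),\qquad x\to\pm\infty .
\label{real}
\end{equation}
Indeed, $\omega(t)=o(t)$ in the Beurling case, while in the Roumieu case
$\omega(t)=O(t)$ and $\delta$ is arbitrary.

A {\it submodule} is a linear subspace $\cJ\subset\cP$ with $z\cJ\subset\cJ$. A
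function $\Phi\in\cP$ {\it belongs to $\cJ$ locally} if near each point of $\C$
it is a finite sum $\sum c_k\psi_k$, with $\psi_k\in\cJ$ and holomorphic scalar
coefficients $c_k$. For $n=1$ this means that $\Phi$ vanishes at the common zeros
of $\cJ$, counted with multiplicity. A submodule is {\it localizable} if it
contains every function that belongs to it locally.

By (\ref{pair}), the annihilator
$\cJ_W=\{\varphi\in\cP:\langle\varphi,f\rangle=0,\ f\in W\}$ of a $D$-invariant
subspace $W$ is a submodule. We recall the part of the classical duality
principle \cite{K1}, \cite{K3} that we need.

\begin{proposition}
If $\Phi\in\cP$ annihilates $\Exp W$, then $\Phi$ belongs to $\cJ_W$ locally.
Hence $W$ admits spectral synthesis whenever $\cJ_W$ is localizable.
\label{dual}
\end{proposition}

\begin{proof}
Fix $\lambda\in\C$ and $k\ge0$. By (\ref{pair}), each linear form on the $k$-jets
at $\lambda$ is given by a function $p(t)e^{-i\lambda t}$ with $\deg p\le k$. If
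the form vanishes on the jets of the elements of $\cJ_W$, this function lies in
$W$ by the Hahn--Banach theorem, so the form vanishes on the jet of $\Phi$.
Therefore $\Phi$ has the same $k$-jet at $\lambda$ as some element of $\cJ_W$. As
$k$ is arbitrary, Krull's intersection theorem shows that the germ of $\Phi$ lies
in the module of holomorphic germs generated by $\cJ_W$. The second assertion
follows by the Hahn--Banach theorem.
\end{proof}

The next proposition lets us handle the Beurling and Roumieu cases together.

\begin{proposition}
Let $f\in\cE$, a finite set $Z\subset\cP$ and $N\ge1$ be given. There are
$\kappa,\varepsilon,A>0$ and a measurable function $\mu:\C\to\C^n$ such that,
with $\sigma=\kappa\omega$,
\begin{equation}
|\varphi|\le Ce^{A|y|+\sigma},\qquad
|\varphi\cdot\mu|\le Ce^{-\varepsilon|y|-N\sigma},\qquad\varphi\in Z,
\label{bounds}
\end{equation}
and
\begin{equation}
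\langle\psi,f\rangle=\int_\C\psi\cdot\mu\,dA
\label{repr}
\end{equation}
for every entire function $\psi$ which is a linear combination of elements of $Z$
with rational functions as coefficients.
\label{density}
\end{proposition}

\begin{proof}
We argue in each coordinate, with the same $\kappa,\varepsilon,\delta$ for all
coordinates, and omit the index. Choose a segment $K\subset(a;b)$ such that
$|\varphi|_{K,\kappa}<\infty$ for all $\varphi\in Z$, with some $\kappa$ in the
Beurling case and with every $\kappa$ in the Roumieu case. Choose $\varepsilon>0$
so that $K'=K+[-\varepsilon;\varepsilon]\subset(a;b)$.

In the Beurling case put $\delta=L(N+1)\kappa$, and let $X$ be the step
determined by $K'$ and $\delta$. By continuity,
\begin{equation}
|\langle\psi,f\rangle|\le C|\psi|_{K',\delta},\qquad\psi\in X .
\label{cont}
\end{equation}
In the Roumieu case let $X$ be the step determined by $K'$. Then (\ref{cont})
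holds for all sufficiently small $\delta$. We fix such a $\delta$ and define
$\kappa$ by $\delta=L(N+1)\kappa$.

If $|\zeta-z|\le1$, then $\omega(\zeta)\le L\omega(z)+C$. So in both cases the
mean value inequality on unit discs gives
$$
|\psi|_{K',\delta}\le C\int_\C|\psi|\,e^{-h_{K'}(y)-(N+1)\sigma}\,dA .
$$
The Hahn--Banach theorem in this weighted $L^1$ space yields a function $\mu$
with $|\mu|\le Ce^{-h_K(y)-\varepsilon|y|-(N+1)\sigma}$ such that (\ref{repr})
holds for all $\psi\in X$ for which the last integral is finite. Since
$\log t=o(\omega(t))$, the functions $\psi$ in the statement are among these. The
bounds (\ref{bounds}) are immediate.
\end{proof}

\section{Localizable submodules in $\cP$}

In this section $\omega$ satisfies (\ref{qa}), and $\sigma=\kappa\omega$ with
some $\kappa>0$. Note that $\sigma(2t)\le L\sigma(t)+C$ and that $e^{-\sigma}$
decays faster than any power of $|z|$.

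For a bounded integrable function $\nu$ on $\C$ put
$$
\cC\nu(\lambda)=\int_\C\frac{\nu(z)}{z-\lambda}\,dA(z).
$$
This function is bounded and continuous, and $\dbar\,\cC\nu=-\pi\nu$ in the sense
of distributions. If $u$ is continuous on $\C$ with locally bounded $\dbar u$,
and $\Omega$ is a disc or a half-disc containing $\lambda$, the formulas of Green
and Cauchy--Pompeiu read
\begin{equation}
\int_{\partial\Omega}u\,dz=2i\int_\Omega\dbar u\,dA,\qquad
2\pi i\,u(\lambda)=\int_{\partial\Omega}\frac{u\,dz}{z-\lambda}
-2i\int_\Omega\frac{\dbar u\,dA}{z-\lambda}.
\label{CP}
\end{equation}

We start with two standard facts.

\begin{lemma}
{\rm(i)} Suppose that $|\nu|\le Ce^{-N\sigma}$ with $N\ge2$, and that
$\int z^k\nu\,dA=0$ for all $k\ge0$. Then $|\cC\nu|\le Ce^{-(N-2)\sigma}$.

{\rm(ii)} Let $\gamma$ be a complex measure on the closed upper half-plane with
$\int e^{\sigma}d|\gamma|<\infty$. If $\int e^{itz}d\gamma(z)=0$ for all large
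$t$, then the same is true for all $t\ge0$.
\label{moments}
\end{lemma}

\begin{proof}
For $\delta>0$ and $r\ge1$ we have
\begin{equation}
\sup_{k\ge0}\frac{r^k}{M_k(\delta)}\ge\frac{e^{\delta\omega(r)}}{r}.
\label{ostr}
\end{equation}
Indeed, by convexity there is $s\ge0$ with
$\delta\omega(t)\ge\delta\omega(r)+s\log(t/r)$ for all $t\ge1$. For
$k=\lfloor s\rfloor$ this gives
$M_k(\delta)\le r^se^{-\delta\omega(r)}\le r^{k+1}e^{-\delta\omega(r)}$.

(i) The vanishing of the moments implies
$\lambda^k\cC\nu(\lambda)=\cC(z^k\nu)(\lambda)$. Since
$|z^k\nu|\le CM_k((N-1)\kappa)e^{-\sigma}$, the right-hand side is at most
$CM_k((N-1)\kappa)$ in modulus, with $C$ independent of $k$ and $\lambda$. Now
(\ref{ostr}) gives $|\cC\nu(\lambda)|\le C|\lambda|e^{-(N-1)\sigma(\lambda)}$ for
$|\lambda|\ge1$.

(ii) The $k$-th derivative of $t\mapsto\int e^{itz}d\gamma$ is bounded by
$CM_k(\kappa)$ on $[0;\infty)$. By (\ref{qa}), (\ref{ostr}) and the
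Denjoy--Carleman theorem in Ostrowski's form \cite[Chapter IV]{Koosis}, these
bounds define a quasianalytic class.
\end{proof}

The following lemma is the main step. It assumes no lower bound for the function
$G$.

\begin{lemma}
Let $H$ and $G\not\equiv0$ be entire functions with $\log^+|G(x)|=o(|x|)$ on
$\R$, and let $\nu$ be measurable. Suppose that for some $A,\varepsilon,p>0$ and
$N\ge2pL+2$ the inequalities
\begin{equation}
|G|\le Ce^{A|y|+p\sigma},\qquad
|\nu|\le Ce^{-\varepsilon|y|-N\sigma},\qquad
|G\,(H-\cC\nu)|\le Ce^{A|y|-N\sigma}
\label{hyp}
\end{equation}
hold in $\C$. Then $H\equiv0$.
\label{key}
\end{lemma}

\begin{proof}
Put $w=H-\cC\nu$, so that $\dbar w=\pi\nu$, and put
$$
F(z)=G(z)\overline{G(\bar z)},\qquad
\tau=\limsup_{r\to+\infty}\frac{\log|F(ir)|}{r}.
$$
The function $F$ is non-zero and of exponential type, so $\tau$ is finite. Also
$|F(\bar z)|=|F(z)|$. The indicator of $F$ equals $\tau$ in the directions
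$\pm\pi/2$ and is non-positive in the directions $0$ and $\pi$. Trigonometric
convexity and the uniform upper estimate by the indicator
\cite[Lecture 8]{Levin} give
\begin{equation}
\log|F(z)|\le\tau|y|+o(|z|),\qquad z\to\infty .
\label{ind}
\end{equation}

1) We first sharpen (\ref{ind}) near the real axis:
\begin{equation}
|F|\le Ce^{(\tau+\varepsilon/2)|y|+2pL\sigma}.
\label{Fup}
\end{equation}
By symmetry we may assume $y>0$. Let $r=|z|$ and consider the subharmonic
function $\log|F(\zeta)|-\tau\operatorname{Im}\zeta$ in the upper half of the
disc $|\zeta|<2r$. On the diameter it is at most
$2p\sigma(2r)+C\le2pL\sigma(r)+C$, and on the arc it is at most $o(r)$. The
harmonic measure of the arc at $z$ is
$\frac2\pi\arg\frac{2r+z}{2r-z}\le y/r$. Hence
$\log|F(z)|\le\tau y+2pL\sigma(r)+C+o(1)y$ as $r\to\infty$, and (\ref{Fup})
follows.

\medskip
2) Next we show that
\begin{equation}
|Fw|\le Ce^{(\tau-\varepsilon/2)|y|}\qquad\text{in }\C .
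\label{gain}
\end{equation}
Replacing $G,H,\nu$ by $G(-z),H(-z),-\nu(-z)$ preserves the hypotheses and the
number $\tau$, and turns $Fw$ into $(Fw)(-z)$. It is therefore enough to prove
that $u=e^{i(\tau-\varepsilon/2)z}Fw$ is bounded for $y\ge0$. By (\ref{hyp}) and
(\ref{Fup}), there is $B>0$ such that
\begin{equation}
|u|\le Ce^{By-2\sigma},\qquad|\dbar u|\le Ce^{-2\sigma},\qquad y\ge0 .
\label{u}
\end{equation}
Let $\gamma$ be the measure equal to $u\,dx$ on $\R$ and to $-2i\,\dbar u\,dA$ on
the open upper half-plane. Then $\int e^\sigma d|\gamma|<\infty$. For $t\ge B$,
apply (\ref{CP}) to $e^{itz}u$ in large half-discs. The integrals over the arcs
tend to zero by (\ref{u}), and we obtain
\begin{equation}
\int e^{itz}d\gamma(z)=0,\qquad
2\pi i\,u(\lambda)=\int\frac{e^{it(z-\lambda)}}{z-\lambda}\,d\gamma(z),
\qquad\operatorname{Im}\lambda>0 .
\label{two}
\end{equation}
By Lemma \ref{moments}(ii), the first identity holds for all $t\ge0$.
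Consequently the function
$$
\frac{e^{iB(z-\lambda)}-1}{z-\lambda}=i\int_0^Be^{it(z-\lambda)}\,dt
$$
has zero integral with respect to $\gamma$. The second identity in (\ref{two}),
taken with $t=B$, becomes $2\pi i\,u(\lambda)=\int(z-\lambda)^{-1}d\gamma(z)$.
This is bounded for $\operatorname{Im}\lambda\ge1$, because $u$ is integrable on
$\R$ and $\dbar u$ is bounded and integrable in the half-plane. In the strip
$0\le y\le1$ the function $u$ is bounded by (\ref{u}). This proves (\ref{gain}).

\medskip
3) Now we divide by $F$ along a sequence of circles. Choose $r_j\to\infty$ with
$r_j^{-1}\log|F(ir_j)|\to\tau$. The subharmonic functions
$v_j(z)=r_j^{-1}\log|F(r_jz)|$ are locally uniformly bounded above, and
$v_j(i)\to\tau$. By \cite[Theorem 4.1.9]{Horm}, after passing to a subsequence,
they converge in $L^1_{\rm loc}(\C)$ to a subharmonic function $v$ with
$v(i)\ge\tau$. On the other hand, $v\le\tau|y|$ by (\ref{ind}). The maximum
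principle gives $v=\tau y$ for $y>0$. Since $v_j(\bar z)=v_j(z)$, we get
$v=\tau|y|$ almost everywhere in $\C$. In other words, the function
$E=\bigl|\log|F|-\tau|y|\bigr|$ satisfies
\begin{equation}
\int_{|z|<2r_j}E\,dA=o(r_j^3).
\label{E}
\end{equation}

Let $z_0=x_0+iy_0$ with $|z_0|=r_j$, and let $U$ be the disc of radius $r_j/4$
centred at $z_0$. Put $\beta=-\varepsilon|y_0|/2+\varepsilon r_j/8$. On $U$ we
have $|\nu|\le Ce^\beta$, hence $|\cC(\nu1_U)|\le Cr_je^{\beta}$. By
(\ref{gain}), also $|w|\le Ce^{\beta+E}$ on $U$. So the function
$w_0=w+\cC(\nu1_U)$, which is holomorphic in $U$, satisfies
$\log|w_0|\le\log(Cr_j)+\beta+E$ there. Averaging over $U$ and using (\ref{E}),
we get $\log|w_0(z_0)|\le\beta+o(r_j)$, uniformly in $z_0$. Returning to $w$, we
conclude that
\begin{equation}
|w(z)|\le\exp\Bigl(-\frac\varepsilon2|y|+\frac\varepsilon8r_j+o(r_j)\Bigr),
\qquad|z|=r_j .
\label{circle}
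\end{equation}

\medskip
4) It remains to compensate for the growth that (\ref{circle}) allows near the
real axis. Put
$$
\rho_j=\frac{r_j}{e},\qquad
m_j=\Bigl\lfloor\frac{\varepsilon\rho_j}2\Bigr\rfloor,\qquad
s_j(z)=\Bigl(\frac{\sin(z/\rho_j)}{z/\rho_j}\Bigr)^{m_j}.
$$
Both $|\sin\zeta|$ and $|\zeta^{-1}\sin\zeta|$ are at most
$e^{|\operatorname{Im}\zeta|}$. Hence $|s_j|\le e^{\varepsilon|y|/2}$ in $\C$,
and $|s_j|\le e^{\varepsilon|y|/2-m_j}$ on the circle $|z|=r_j$. Since
$1/(2e)>1/8$, it follows from (\ref{circle}) that $\max_{|z|=r_j}|s_jw|\to0$.
Moreover, $s_j\to1$ pointwise, because $m_j/\rho_j^2\to0$. For fixed $\lambda$
and large $j$, formula (\ref{CP}) gives
$$
s_j(\lambda)w(\lambda)=\frac1{2\pi i}\int_{|z|=r_j}\frac{s_jw\,dz}{z-\lambda}
-\int_{|z|<r_j}\frac{s_j\nu\,dA}{z-\lambda}.
$$
The first integral tends to zero. In the second one $|s_j\nu|\le Ce^{-N\sigma}$,
so dominated convergence applies. In the limit $w(\lambda)=-\cC\nu(\lambda)$,
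that is, $H(\lambda)=0$.
\end{proof}

\begin{theorem}
Assume {\rm(\ref{qa})}. Let $\cJ\subset\cP$ be a submodule, not necessarily
closed, and let $f\in\cE$ annihilate $\cJ$. Then $\langle\Phi,f\rangle=0$ for
every $\Phi\in\cP$ which belongs to $\cJ$ locally.
\label{individual}
\end{theorem}

\begin{proof}
We may assume that $\cJ\ne\{0\}$. Let $\varphi_1,\dots,\varphi_q\in\cJ$ be a
maximal family that is linearly independent over the field of meromorphic
functions. Fix a $q\times q$ minor $G\not\equiv0$ of the $n\times q$ matrix with
these columns.

Suppose that $\Psi\in\cP$ belongs to $\cJ$ locally. Then all minors of order
$q+1$ of the matrix $(\varphi_1,\dots,\varphi_q,\Psi)$ vanish. For $\Psi\in\cJ$
this follows from maximality, and in general from linearity in the last column.
By Cramer's rule,
$$
\Psi=\sum_{l=1}^qg_l^\Psi\varphi_l,\qquad g_l^\Psi=\frac{G_l}{G},
$$
where $G_l$ is obtained from $G$ by replacing the column $\varphi_l$ with $\Psi$.
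For $G(\lambda)\ne0$ we may therefore define
\begin{equation}
H_\Psi(\lambda)=\Bigl\langle
\frac{\Psi(z)-\sum_lg_l^\Psi(\lambda)\varphi_l(z)}{z-\lambda}\,,\,f\Bigr\rangle ,
\label{H}
\end{equation}
since the numerator vanishes at $z=\lambda$ and the quotient lies in $\cP$.

Apply Proposition \ref{density} with $N=2nL+n+4$ to any finite set $Z$ containing
$\varphi_1,\dots,\varphi_q,\Psi$. The function $H_\Psi$ does not depend on this
choice, and (\ref{repr}) gives
\begin{equation}
GH_\Psi=G\,\cC(\Psi\cdot\mu)-\sum_lG_l\,\cC(\varphi_l\cdot\mu).
\label{GH}
\end{equation}
The right-hand side is continuous in $\C$, and its $\dbar$-derivative is
$-\pi(G\Psi-\sum_lG_l\varphi_l)\cdot\mu=0$. Thus $GH_\Psi$ is entire and $H_\Psi$
is meromorphic. By (\ref{bounds}),
\begin{equation}
|G|+\sum_l|G_l|\le Ce^{nA|y|+n\sigma}.
\label{minors}
\end{equation}
If $\varphi\in Z\cap\cJ$, then
$\int z^k\varphi\cdot\mu\,dA=\langle z^k\varphi,f\rangle=0$ for all $k\ge0$, and
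Lemma \ref{moments}(i) yields
\begin{equation}
|\cC(\varphi\cdot\mu)|\le Ce^{-(2nL+n+2)\sigma},\qquad\varphi\in Z\cap\cJ .
\label{small}
\end{equation}

1) {\it If $\Psi\in\cJ$, then $H_\Psi\equiv0$.} By (\ref{GH})--(\ref{small}), the
entire function $GH_\Psi$ is of exponential type and is $O(e^{-\sigma})$ on $\R$.
In view of (\ref{qa}),
$$
\int_\R\frac{\log|GH_\Psi|(x)}{1+x^2}\,dx=-\infty .
$$
For a function of exponential type that is bounded on $\R$, this is possible only
if it vanishes identically \cite[Chapter III]{Koosis}.

\medskip
2) {\it If $\Psi$ belongs to $\cJ$ locally, then $H_\Psi$ is entire.} Near a
given point $\lambda_0$ write $\Psi=\sum c_k\psi_k$ with $\psi_k\in\cJ$, and
include the functions $\psi_k$ in $Z$. By part 1),
$\sum_lg_l^{\psi_k}\,\cC(\varphi_l\cdot\mu)=\cC(\psi_k\cdot\mu)$. Also
$g_l^\Psi=\sum_kc_kg_l^{\psi_k}$ near $\lambda_0$. So in a punctured
neighbourhood of $\lambda_0$ formula (\ref{GH}) becomes
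$$
H_\Psi=\cC(\Psi\cdot\mu)-\sum_kc_k\,\cC(\psi_k\cdot\mu).
$$
This function is bounded near $\lambda_0$, so $\lambda_0$ is not a pole.

\medskip
3) {\it If $\Psi$ belongs to $\cJ$ locally, then $H_\Psi\equiv0$.} Take
$Z=\{\varphi_1,\dots,\varphi_q,\Psi\}$ and $\nu=\Psi\cdot\mu$. By
(\ref{GH})--(\ref{small}),
$$
|G\,(H_\Psi-\cC\nu)|\le Ce^{nA|y|-(2nL+2)\sigma}.
$$
Together with (\ref{real}), (\ref{bounds}) and (\ref{minors}), this shows that
Lemma \ref{key} applies with $p=n$.

\medskip
To finish, note that $\Phi$ and $z\Phi$ both belong to $\cJ$ locally, and that
$g_l^{z\Phi}(\lambda)=\lambda g_l^\Phi(\lambda)$. By (\ref{H}) and part 3),
$$
\langle\Phi,f\rangle=H_{z\Phi}(\lambda)-\lambda H_\Phi(\lambda)=0 .
$$
\end{proof}

\begin{corollary}
Under {\rm(\ref{qa})}, every closed submodule of $\cP$ is localizable.
\label{loc}
\end{corollary}

\begin{proof}
The space $\cE$ is reflexive. So a function lying outside a closed submodule is
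separated from it by some $f\in\cE$, and Theorem \ref{individual} applies.
\end{proof}

\begin{remark}
Part 1) of the last proof says, in effect, that every closed submodule is
{\it stable} in the sense of Krasichkov-Ternovskii \cite{K1}. In $C^\infty(a;b)$
stability is a real restriction, equivalent to discreteness of the spectrum
\cite[Proposition 3]{Ab1}. Difference quotients such as (\ref{H}) are a classical
tool in the theory of mean periodic functions, and so are the multipliers $s_j$.
The use of functions with a small $\dbar$-derivative is in the spirit of
E.M.~Dyn'kin \cite{Dyn}. Part 2) of the proof of Lemma \ref{key} is akin to the
gap theorems of Levinson and Beurling \cite[Chapter VII]{Koosis}.
\end{remark}

\section{Dual assertions on invariant subspaces}

\begin{theorem}
Let $\cE=\cE(a_1;b_1)\times\dots\times\cE(a_n;b_n)$ be of Beurling or Roumieu
type, with arbitrary $n\ge1$ and arbitrary intervals. All $D$-invariant subspaces
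of $\cE$ admit spectral synthesis if and only if the weight satisfies the
quasianalyticity condition {\rm(\ref{qa})}.
\label{main}
\end{theorem}

\begin{proof}
If (\ref{qa}) holds, then Theorem \ref{individual}, applied to each $f\in W$,
shows that $\cJ_W$ is localizable. Proposition \ref{dual} now gives
(\ref{synth}).

If (\ref{qa}) fails, fix $t_0\in(a_1;b_1)$. The functions $(f_1,0,\dots,0)$ with
$f_1^{(k)}(t_0)=0$ for all $k\ge0$ form a non-zero $D$-invariant subspace which
contains no non-zero exponential polynomial.
\end{proof}

The vector-valued statement has the following consequence for scalar functions.

\begin{theorem}
Assume {\rm(\ref{qa})} and let $m\ge1$. Every closed $D^m$-invariant subspace of
$\cE(a;b)$ is the closed span of the root vectors of $D^m$ it contains if and
only if $m\le2$.
\label{powers}
\end{theorem}

\begin{proof}
The case $m=1$ is Theorem \ref{main}. Let $W$ be closed and $D^2$-invariant.
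Denote by $\widetilde W$ the set of pairs $(u,v)\in\cE(a;b)\times\cE(-b;-a)$ such
that the function $u^{(k)}(t)+v^{(k)}(-t)$ lies in $W$ for every $k\ge0$. This is
a $D$-invariant subspace, and it contains $(f(t),f(-t))$ whenever $f\in W$. So
the continuous map $(u,v)\mapsto u(t)+v(-t)$ takes $\widetilde W$ onto $W$. It
takes root vectors of $D$ to root vectors of $D^2$, and we apply
Theorem \ref{main} to $\widetilde W$.

Now let $m\ge3$ and $\zeta=e^{2\pi i/m}$. Take distinct points
$t_1,t_2\in(a;b)$ and define $z_0$ by $t_2-z_0=\zeta(t_1-z_0)$. As $\zeta$ is not
real, neither is $z_0$. The subspace
$$
W=\{f\in\cE(a;b):\ \zeta^kf^{(k)}(t_2)=f^{(k)}(t_1),\ k\ge0\}
$$
is closed and $D^m$-invariant. An entire function $f\in W$ satisfies
$f(z_0+\zeta z)=f(z_0+z)$. Hence it is an entire function of $(z-z_0)^m$, and
$\int_{t_1}^{t_2}f(t)(t-z_0)^{m-1}dt=0$. The function $(t-z_0)^{-m}$ also lies in
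$W$, but for it this integral is a logarithm of $\zeta$, which is not zero. So
the root vectors do not span $W$.
\end{proof}

For a compact set $K\subset\C$, let $\mathcal O(K)$ be the space of germs of
holomorphic functions on $K$, with the usual inductive topology.

\begin{theorem}
Let $K\subset\C$ be non-empty, compact and connected. All $D$-invariant subspaces
of $\mathcal O(K)$ admit spectral synthesis if and only if $K$ is a line segment
or a point.
\label{germs}
\end{theorem}

\begin{proof}
Let $K$ be a segment or a point. After an affine change of variable,
$K\subset\R$. Let $W\subset\mathcal O(K)$ be $D$-invariant, let $f\in W$, and let
$S$ be a continuous functional vanishing on $\Exp W$. Choose an interval
$(a;b)\supset K$ on which $f$ is real analytic. Continuous functionals on
$\mathcal O(K)$ act continuously on $\mathcal A(a;b)$. The transforms of those
which vanish on $W$ form a submodule $\cJ\subset\cP(a;b)$ annihilated by $f$. The
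proof of Proposition \ref{dual}, carried out in $\mathcal O(K)$, shows that
$\cF(S)$ belongs to $\cJ$ locally. By Theorem \ref{individual}, $S(f)=0$. Hence
$W$ admits synthesis.

Suppose now that $K$ is not contained in a line. Choose points
$p_1,q_1,p_2,q_2\in K$ so that the parallelogram spanned by $\ell_1=p_1-q_1$ and
$\ell_2=p_2-q_2$ has the largest possible area. By maximality, the difference of
any two points of $K$ has both coordinates in $[-1;1]$ with respect to the real
basis $\ell_1,\ell_2$. So $K$ lies in a translate $\Pi$ of this closed
parallelogram. We have $K\ne\Pi$, since the diagonals of $\Pi$ span twice its
area. Thus some interior point $z_0$ of $\Pi$ is not in $K$, and the set
$z_0+\mathbb Z\ell_1+\mathbb Z\ell_2$ does not meet $K$. The $D$-invariant
subspace
$$
W=\{f\in\mathcal O(K):\ f^{(k)}(p_j)=f^{(k)}(q_j),\ j=1,2,\ k\ge0\}
$$
contains the Weierstrass function $\wp(z-z_0)$ with periods $\ell_1,\ell_2$. Its
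entire elements are doubly periodic, hence constant. So $W$ does not admit
synthesis.
\end{proof}

The negative part of Theorem \ref{germs} parallels the counterexamples in bounded
convex domains \cite{K2}; the new part is the positive one.

We turn to several variables. Let $B=\{x\in\R^m:|x|<R\}$, $m\ge2$. The class
$\cE(B)$ is defined as before, with $|\partial^\alpha f|/M_{|\alpha|}(\delta)$ in
the seminorms. It is complete, and (\ref{weight}) implies that
$\rho\mapsto f\circ\rho$ is a continuous map from $SO(m)$ to $\cE(B)$ for each
$f\in\cE(B)$. The theorem of Brown, Schreiber and Taylor \cite{BST} states that
{\it a closed subspace of $C^\infty(\R^m)$ which is invariant under translations
and rotations is the closed span of the exponential polynomials it contains.}

\begin{theorem}
Assume {\rm(\ref{qa})}. A closed subspace $V\subset\cE(B)$ which is invariant
under all partial derivatives and under $SO(m)$ is the closed span of the
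exponential polynomials it contains.
\label{ball}
\end{theorem}

\begin{proof}
1) The representation of $SO(m)$ on the sphere is multiplicity free. Averaging
$f\circ\rho$ against matrix coefficients and using the Peter--Weyl theorem, we
see that $V$ is the closed span of its elements of the form $f(r\xi)=h(r)Y(\xi)$,
where $|\xi|=1$ and $Y\ne0$ is a spherical harmonic of some degree $k$. Fix such
an $f$. Restricting it to a diameter, we extend $h$ to a function in $\cE(-R;R)$
of the same parity as $k$. Since $Y$ is orthogonal to the polynomials of degree
less than $k$, we have $h(r)=O(r^k)$. By Taylor's formula with integral
remainder, $h=r^kh_0$ with an even function $h_0\in\cE(-R;R)$.

Define a continuous operator $T:\cE(-R;R)\to\cE(B)$ by
$$
Tg(x)=\int_{|\xi|=1}g(x\cdot\xi)Y(\xi)\,d\xi .
$$
Then $TD^2=\Delta T$. The Funk--Hecke and Rodrigues formulas give, with $l=m+2k$
and a constant $c\ne0$,
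$$
Tg(r\xi)=c\,r^kY(\xi)\,(Qg^{(k)})(r),\qquad
Qu(r)=\int_{-1}^1u(rs)(1-s^2)^{(l-3)/2}ds .
$$
Up to a constant factor, $Q$ multiplies $r^{2j}$ by
$\Gamma(j+\frac12)/\Gamma(j+\frac l2)$. If $l$ is odd, the reciprocal of this
number is a polynomial in $j$. If $l$ is even, it is a polynomial in $j$ times
$\int_0^1s^{2j+1}(1-s^2)^{-1/2}ds$. Hence on even polynomials $Q$ is inverted by
a polynomial in $r\,d/dr$, composed for even $l$ with the operator
$u\mapsto\int_0^1u(rs)s(1-s^2)^{-1/2}ds$. By density, the same is true on all
even smooth functions. These operators preserve $\cE(-R;R)$, and so does taking
primitives. Therefore $f=Tg$ for some $g\in\cE(-R;R)$.

The subspace $T^{-1}(V)$ is closed and $D^2$-invariant. By Theorem \ref{powers},
$f$ lies in the closed span of the restrictions to $B$ of the spaces
$$
V_{\lambda,j}=\{F\in C^\infty(\R^m):\ (\Delta+\lambda^2)^jF=0,\ F|_B\in V\},
\qquad\lambda\in\C,\ j\ge1 .
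$$

2) The solutions of the elliptic equation $(\Delta+\lambda^2)^jF=0$ in $\R^m$
extend to entire functions. For them, convergence in $C^\infty(\R^m)$ implies
locally uniform convergence in $\C^m$, and hence convergence in $\cE(B)$. So
$V_{\lambda,j}$ is closed in $C^\infty(\R^m)$. It is invariant under rotations
and, by Taylor's formula, under translations. By the theorem of \cite{BST}, it is
the closed span of its exponential polynomials, and the approximation takes place
in $\cE(B)$ as well.
\end{proof}

A compact set $K\subset\R^m$ has the {\it Pompeiu property} if no non-zero
continuous function on $\R^m$ has zero integrals over all images of $K$ under
rigid motions. For smooth functions in a ball, the corresponding uniqueness
statement depends on the radius of the ball; local theorems of this kind are
studied in \cite{V1}, \cite{V2}. Theorem \ref{ball} contains the following one.

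\begin{corollary}
Assume {\rm(\ref{qa})}, and let $K\subset B$ have the Pompeiu property. If
$f\in\cE(B)$ has zero integrals over all those images of $K$ under rigid motions
that lie in $B$, then $f=0$.
\end{corollary}

\begin{proof}
Let $V$ consist of all $g\in\cE(B)$ with $\int_{\rho K}\partial^\alpha g=0$ for
all $\alpha$ and all $\rho\in SO(m)$. Differentiating with respect to small
translations, we see that $f\in V$. By Taylor's formula, an exponential
polynomial in $V$ has zero integrals over all images of $K$ in $\R^m$, so it is
zero. Theorem \ref{ball} gives $V=\{0\}$.
\end{proof}

\end{document}
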